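\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{counterexample}[theorem]{Counter example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\sq}{\mathbin{\fatsemi}}
\newcommand{\sat}{\mathrel{\mathsf{sat}}}
\newcommand{\lfp}{\mathsf{lfp}\,}
\newcommand{\exit}{\mathsf{exit}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Mult}{\mathrm{Mult}}
\newcommand{\pS}{\mathtt{S}}
\newcommand{\pB}{\mathtt{B}}
\newcommand{\pU}{\mathtt{U}}
\newcommand{\cP}{\mathcal{P}}
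\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\up}[3]{\overline{\{\!|}\,#1\,\overline{|\!\}}\;#2\;\overline{\{\!|}\,#3\,\overline{|\!\}}}
\newcommand{\low}[3]{\underline{\{\!|}\,#1\,\underline{|\!\}}\;#2\;\underline{\{\!|}\,#3\,\underline{|\!\}}}
\newcommand{\hint}[1]{\lbag\text{#1}\rbag}
\newcommand{\parthead}[1]{\begin{flushleft}\bigskip\Large\scshape #1\end{flushleft}}

\title{Finitary Hyperlogics and the Limit of Their Relative Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Cousot and Wang's soundness and completeness theorem for hyperlogics of programs with breaks, nontermination, and unbounded nondeterminism.

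In part I, we remove its continuity hypothesis. We give a proof system that is sound and complete for all hyperproperties over every algebraic domain whose composition is increasing in its second argument. Derivations are finite, and the loop rule uses an invariant in place of exact fixpoints.

In part II, assertions are first-order formulas about the relational semantics, with any alternation of quantifiers. The system is complete in Cook's sense for programs with bounded nondeterminism, and for postconditions that are preserved by removing divergences. It is complete for all programs and postconditions when $\omega_1^E<\omega_1^A$, where these are the first ordinals not computable from the primitives of the programs and of the assertions, respectively.

In part III, we show that this condition is necessary for every proof system. When it fails, the set of valid triples is many-one equivalent to the hyperjump of the set of valid entailments. So our system is relatively complete whenever any system is, and none is relatively complete over ordinary arithmetic.
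\end{abstract}

\section{Introduction}
A hyperproperty \cite{CS} is a set of program semantics, and a hyperlogic proves that the semantics of a program belongs to such a set. Cousot and Wang \cite[th.~7.5 and 7.8]{CW} give sound and complete hyperlogics for an algebraic semantics of finite and infinite executions. They assume that sequential composition is right upper continuous. Their rules for conditionals and loops need a separate derivation, with a singleton postcondition, for every element of the precondition, and their loop rule needs two exact fixpoints. Their assertions are arbitrary sets.

Hoare logic meets a stronger standard, due to Cook \cite{Cook}: a valid triple between formulas has a finite proof made of formulas, given an oracle for entailment. Dardinier, Martin\v{c}ek, and M\"uller \cite{RHHL} recently obtained relative completeness for syntactic hyper-assertions about final states. We ask whether Cook's standard can be met for the whole logic of \cite{CW}, where assertions also observe nontermination. We determine exactly when it can.

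In part I, we recall the facts that we use (sect.~\ref{sec:elements}) and the algebraic semantics (sect.~\ref{sec:semantics}). We then give a \emph{finitary proof system} for the upper and lower logics (sect.~\ref{sec:system}). It is sound and complete without continuity, distributivity, or associativity (theorem~\ref{th:general}). A change of rules is needed, since the loop rule of \cite{CW} can fail even under its stated hypothesis (counter example~\ref{cex:forward}). This part is elementary.

In part II, we define \emph{first-order proofs} for the relational semantics over the integers (sect.~\ref{sec:fo}) and prove their \emph{relative completeness} under any one of three conditions (sect.~\ref{sec:complete}, theorem~\ref{th:cook}). The difficulty is that the set of diverging states need not be definable. We use a reflection argument to replace it by definable bounds.

In part III, we compute the \emph{exact complexity} of validity (sect.~\ref{sec:complexity}) and deduce the main result (sect.~\ref{sec:limit}, theorem~\ref{th:main}). For every first-order assertion language with finitely many primitives that contains the program expressions,
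\[
\text{our system is relatively complete}\iff\text{some system is}\iff\omega_1^E<\omega_1^A .
\]
The condition fails whenever assertions and programs have the same primitives, and it can always be achieved by giving the assertions one more binary relation.

We discuss related work in sect.~\ref{sec:related} and conclude in sect.~\ref{sec:conclusion}.

\parthead{Part I: A Finitary Hyperlogic for All Algebraic Domains}

\section{Elements of Order and Recursion Theories}\label{sec:elements}
\subsection{Fixpoints}
Chains are nonempty and may be transfinite. In this subsection $f$ is an increasing function on a poset that has an infimum and least upper bounds (lubs) of chains. A subset is \emph{chain closed} when it contains the lubs of its chains.

\begin{definition}[Hyperinvariant]
A \emph{hyperinvariant} of $f$ is a chain closed set that contains the infimum and is closed under $f$.
\end{definition}

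\begin{lemma}[Fixpoint induction]\label{lem:induction}
For any set $\mathcal X$, we have $\lfp f\in\mathcal X$ if and only if there is a hyperinvariant $\cI$ of $f$ such that every fixpoint of $f$ in $\cI$ is in $\mathcal X$.
\end{lemma}
\begin{proof}
The least fixpoint is one of the transfinite iterates of $f$ from the infimum \cite{CC79}. By transfinite induction a hyperinvariant contains all these iterates, which proves ``if''. Conversely, the set of elements below $\lfp f$ is a hyperinvariant, and $\lfp f$ is the only fixpoint in it.
\end{proof}

\subsection{Hyperarithmetical Sets}
This subsection is used in parts II and III only. Finite objects are coded by naturals, and $\le_m$, $\le_T$ are many-one and Turing reducibility. For $X\subseteq\NN$, a relation on numbers and sets is $\Pi^1_1(X)$ when it has the form $\forall G\subseteq\NN\,.\,\theta$ with $\theta$ arithmetical in $X$. It is $\Sigma^1_1(X)$ when its negation is $\Pi^1_1(X)$. Both classes are closed under $\wedge$, $\vee$, and number quantifiers. A set $Y$ in both classes is \emph{hyperarithmetical} in $X$, written $Y\le_h X$.

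We write $\cO^X$ for the hyperjump of $X$ (Kleene's $\cO$ relative to $X$), and $\omega_1^X$ for the least ordinal that is not the type of an $X$-computable well-ordering. Trees are nonempty prefix closed sets of finite sequences of naturals.

\begin{proposition}[Kleene, Spector; see {\cite[ch.~I and II]{Sacks}}]\label{prop:hyp}
Let $X,Y\subseteq\NN$.
\begin{enumerate}
\item[(a)] Every $\Sigma^1_1(X)$ set is $\{m\mid T_m\text{ has an infinite path}\}$ for an $X$-computable sequence of trees $T_m$.
\item[(b)] $\cO^X$ is $\Pi^1_1(X)$-complete for $\le_m$, and $\cO^X\not\le_h X$.
\item[(c)] $\le_h$ is transitive. If $Y\le_h X$ then $\cO^Y\le_m\cO^X$ and $\omega_1^Y\le\omega_1^X$.
\item[(d)] $Y\le_h X$ if and only if $Y$ is computable from the iteration of the Turing jump, starting from $X$, along some $X$-computable well-ordering.
\item[(e)] (Spector's criterion.) If $Y\le_h X$, then $\cO^Y\le_h X$ if and only if $\omega_1^Y<\omega_1^X$.
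\end{enumerate}
\end{proposition}

The next lemma is the effective form of the first reflection theorem \cite[th.~35.10]{Kechris}. We include the classic proof.

\begin{lemma}[Reflection]\label{lem:reflection}
Let $\Phi$ be a property of sets such that $\{k\mid\Phi(Z_k)\}$ is $\Pi^1_1(X)$ whenever $\{\langle k,u\rangle\mid u\in Z_k\}$ is $\Sigma^1_1(X)$. If $D$ is $\Sigma^1_1(X)$ and $\Phi(D)$ holds, then $\Phi(W)$ holds for some $W\supseteq D$ with $W\le_h X$.
\end{lemma}
\begin{proof}
Let $|T|$ be the rank of a tree $T$, with $|T|=\infty$ when $T$ has an infinite path. We have $|T'|\le|T|$ exactly when some map from $T'$ to $T$ preserves strict extension, and this is a $\Sigma^1_1$ condition. By proposition~\ref{prop:hyp}(a), write $D=\{u\mid |T_u|=\infty\}$ and $\cO^X=\{k\mid |T'_k|<\infty\}$. The sets $Z_k\triangleq\{u\mid |T'_k|\le|T_u|\}$ form a $\Sigma^1_1(X)$ family, and all of them contain $D$.

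If $k\notin\cO^X$ then $Z_k=D$. If $k\in\cO^X$ then the complement $\{u\mid |T_u|+1\le|T'_k|\}$ of $Z_k$ is also $\Sigma^1_1(X)$, as one sees by adding a new root to $T_u$. So $Z_k\le_h X$ in this case. If $\Phi(Z_k)$ failed for all $k\in\cO^X$, the complement of $\cO^X$ would be the $\Pi^1_1(X)$ set $\{k\mid\Phi(Z_k)\}$, contrary to proposition~\ref{prop:hyp}(b).
\end{proof}

\section{Algebraic Semantics}\label{sec:semantics}
The language and its semantics are those of \cite[sect.~3]{CW}. We keep only the hypotheses that are used to define the semantics.

\subsection{Syntax and Domains}
The basic statements are \texttt{x = A}, \texttt{skip}, \texttt{break}, and the random assignment \texttt{x = [$l$,$h$]}, whose bounds are integers or infinite. Compound statements are $\pS_1\texttt{;}\pS_2$, $\texttt{if (B) }\pS_1\texttt{ else }\pS_2$, and $\texttt{while (B) }\pS$.

\begin{definition}[Domain]\label{def:domain}
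A \emph{domain} consists of the following.
\begin{enumerate}
\item[A.] A poset $\LL_+$ with an infimum $\bot_+$, binary joins, and lubs of chains.
\item[B.] A poset $\LL_\infty$ with an infimum $\bot_\infty$, a supremum $\top_\infty$, binary joins, and greatest lower bounds of chains.
\item[C.] An element $\init$ of $\LL_+$, an element $\mathsf{test}\sem{\pB}$ of $\LL_+$ for each test, and an element $\mathsf{prim}\sem{\pS}$ of $\LL_+$ for each basic statement.
\item[D.] Compositions $\LL_+\times\LL_+\to\LL_+$ and $\LL_+\times\LL_\infty\to\LL_\infty$, both written $\sq$, that are increasing in their second argument.
\end{enumerate}
\end{definition}
Every domain allowed by \cite[th.~7.5]{CW} is a domain in this sense. We let $\sq$ bind more tightly than $\sqcup$.

\subsection{Definition of the Semantics}
An element $R=\langle R_e,R_\bot,R_b\rangle$ of $\LL\triangleq\LL_+\times\LL_\infty\times\LL_+$ describes the executions that end, that diverge, and that break. We have $\sem{\texttt{break}}\triangleq\langle\bot_+,\bot_\infty,\mathsf{prim}\sem{\texttt{break}}\rangle$, and $\sem{\pS}\triangleq\langle\mathsf{prim}\sem{\pS},\bot_\infty,\bot_+\rangle$ for the other basic statements. Given a test $\pB$, write $t\triangleq\mathsf{test}\sem{\pB}$ and $\bar t\triangleq\mathsf{test}\sem{\neg\pB}$, and define
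\begin{align}
P\sq R&\triangleq\langle P_e\sq R_e,\ P_\bot\sqcup P_e\sq R_\bot,\ P_b\sqcup P_e\sq R_b\rangle,\label{eq:seq}\\
\mathsf{if}(R,R')_x&\triangleq t\sq R_x\sqcup\bar t\sq R'_x\qquad\text{for }x\in\{e,\bot,b\},\label{eq:if}\\
F_R\langle X,Y\rangle&\triangleq\langle\init\sqcup a\sq X,\ a\sq Y\rangle\qquad\text{where }a\triangleq t\sq R_e,\label{eq:F}\\
\exit_R\langle X,Y\rangle&\triangleq\langle X\sq(\bar t\sqcup t\sq R_b),\ X\sq(t\sq R_\bot)\sqcup Y,\ \bot_+\rangle.\label{eq:exit}
\end{align}
Pairs in $\LL_+\times\LL_\infty$ carry the bi-inductive order of \cite{CC92}: $\langle X,Y\rangle$ is below $\langle X',Y'\rangle$ when $X\sqsubseteq X'$ and $Y\sqsupseteq Y'$. The infimum is $\langle\bot_+,\top_\infty\rangle$ and $F_R$ is increasing. We have $\lfp F_R=\langle a^*,a^\omega\rangle$, where $a^*$ is the least fixpoint of $X\mapsto\init\sqcup a\sq X$ and $a^\omega$ is the greatest fixpoint of $Y\mapsto a\sq Y$. The semantics of compound statements is
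\begin{gather*}
\sem{\pS_1\texttt{;}\pS_2}\triangleq\sem{\pS_1}\sq\sem{\pS_2},\qquad
\sem{\texttt{if (B) }\pS_1\texttt{ else }\pS_2}\triangleq\mathsf{if}(\sem{\pS_1},\sem{\pS_2}),\\
\sem{\texttt{while (B) }\pS}\triangleq\exit_{\sem{\pS}}(\lfp F_{\sem{\pS}}).
\end{gather*}

\begin{example}[Relational semantics]\label{ex:relational}
For a set $\Sigma$ of states, take $\LL_+=\wp(\Sigma\times\Sigma)$ and $\LL_\infty=\wp(\Sigma)$, ordered by inclusion. Then $X\sq X'$ is the composition of relations, and $X\sq Y$ is the set of states with an $X$-successor in $Y$. The element $\init$ and the primitives of \texttt{skip} and \texttt{break} are the identity. A test is the identity on the states that satisfy it, and an assignment is its input-output relation. Here $a^*$ is the reflexive transitive closure of $a$, and $a^\omega$ is the set of states that start an infinite $a$-path.
\end{example}

\subsection{Upper and Lower Triples}
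For $\cP,\cQ\subseteq\LL$, the upper and lower triples of \cite[sect.~7]{CW} are
\begin{align*}
\up{\cP}{\pS}{\cQ}&\ \triangleq\ \forall P\in\cP\,.\,P\sq\sem{\pS}\in\cQ,\\
\low{\cP}{\pS}{\cQ}&\ \triangleq\ \forall Q\in\cQ\,.\,\exists P\in\cP\,.\,P\sq\sem{\pS}=Q.
\end{align*}
The loop rules of \cite{CW} obtain the ending executions from the forward fixpoint $\lfp(X\mapsto P_e\sqcup X\sq a)$. Continuity of $\sq$ in its right argument does not make this equal to $P_e\sq a^*$.

\begin{counterexample}\label{cex:forward}
Let $\LL_+$ be the set of increasing maps $f$ on $\wp(\{1,2,3\})$ with $f(\emptyset)=\emptyset$, ordered pointwise, with $f\sq g\triangleq g\circ f$. Let $\init$ and all tests be the identity, and let $\LL_\infty$ have one element. Composition is associative, increasing in both arguments, and preserves all joins in its right argument. Its unit is $\init$ and its zero is $\bot_+$. So the hypothesis of \cite[th.~7.5]{CW} holds.

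Take a loop whose body is an assignment with primitive
\[
a(Z)\triangleq\{2\mid 1\in Z\}\cup\{3\mid\{1,2\}\subseteq Z\},
\]
and take $P_e=\init$. The ending component of the loop is $a^*=\bigsqcup_k a^k$, which maps $\{1\}$ to $\{1,2\}$. The forward iterates map $\{1\}$ to $\emptyset$, $\{1\}$, $\{1,2\}$, and $\{1,2,3\}$ in turn. So the forward rule derives a wrong singleton postcondition.

This is the gap between path solutions and fixpoint solutions in data flow analysis \cite{KU}. It does not arise for relations or traces, whose composition preserves unions in both arguments.
\end{counterexample}

\section{The Finitary Proof System}\label{sec:system}
\subsection{Rules}
In the manner of predicative programming \cite{Hehner}, we use an auxiliary judgment $\pS\sat\cR$ meaning $\sem{\pS}\in\cR$. We call $\cR\subseteq\LL$ a \emph{specification}. A derivation has one rule application for each statement of the program, and one more for the triple.

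\begin{theorem}[Finitary proof system]\label{th:general}
Over every domain, the following rules derive exactly the valid $\mathsf{sat}$ judgments, upper triples, and lower triples.
\begin{gather}
\frac{\sem{\pS}\in\cR}{\pS\sat\cR}\quad(\pS\text{ basic})\label{r:basic}\\[1ex]
\frac{\pS_1\sat\cR_1,\quad\pS_2\sat\cR_2,\quad\forall R_1\in\cR_1,R_2\in\cR_2\,.\,R_1\sq R_2\in\cR}{\pS_1\texttt{;}\pS_2\sat\cR}\label{r:seq}\\[1ex]
\frac{\pS_1\sat\cR_1,\quad\pS_2\sat\cR_2,\quad\forall R_1\in\cR_1,R_2\in\cR_2\,.\,\mathsf{if}(R_1,R_2)\in\cR}{\texttt{if (B) }\pS_1\texttt{ else }\pS_2\sat\cR}\label{r:if}\\[1ex]
\frac{\begin{array}{c}\pS\sat\cR,\qquad\forall R\in\cR\,.\,\cI_R\text{ is a hyperinvariant of }F_R,\\ \forall R\in\cR,K\in\cI_R\,.\,F_R(K)=K\Rightarrow\exit_R(K)\in\cR'\end{array}}{\texttt{while (B) }\pS\sat\cR'}\label{r:while}\\[1ex]
\frac{\pS\sat\cR,\quad\forall R\in\cR,P\in\cP\,.\,P\sq R\in\cQ}{\up{\cP}{\pS}{\cQ}}\label{r:upper}\\[1ex]
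\frac{\pS\sat\cR,\quad\forall R\in\cR,Q\in\cQ\,.\,\exists P\in\cP\,.\,P\sq R=Q}{\low{\cP}{\pS}{\cQ}}\label{r:lower}
\end{gather}
\end{theorem}

\subsection{Calculational Design of the Rules}
\begin{proof}[Proof of theorem \ref{th:general}]
We show that the conclusion of each rule is valid if and only if its premises are valid for some choice of the specifications and hyperinvariants. Structural induction then gives both soundness and completeness. For any property $\Psi$,
\begin{equation}\label{eq:spec}
\Psi(\sem{\pS})\iff\exists\cR\,.\,\pS\sat\cR\wedge\forall R\in\cR\,.\,\Psi(R),
\end{equation}
by taking $\cR=\{\sem{\pS}\}$ for $\Rightarrow$ and $R=\sem{\pS}$ for $\Leftarrow$. Rule \eqref{r:basic} is the definition of $\mathsf{sat}$. Rules \eqref{r:seq} and \eqref{r:if} follow from two applications of \eqref{eq:spec}, and rules \eqref{r:upper} and \eqref{r:lower} from one. For the iteration,
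\begin{align*}
&\texttt{while (B) }\pS\sat\cR'\\
\Leftrightarrow{}&\exit_{\sem{\pS}}(\lfp F_{\sem{\pS}})\in\cR'&&\hint{def.\ semantics}\\
\Leftrightarrow{}&\exists\cR\,.\,\pS\sat\cR\wedge\forall R\in\cR\,.\,\lfp F_R\in\{K\mid\exit_R(K)\in\cR'\}&&\hint{\eqref{eq:spec}}\\
\Leftrightarrow{}&\exists\cR\,.\,\pS\sat\cR\wedge\forall R\in\cR\,.\,\exists\text{ a hyperinvariant }\cI_R\text{ of }F_R\,.\\
&\qquad\forall K\in\cI_R\,.\,F_R(K)=K\Rightarrow\exit_R(K)\in\cR'&&\hint{lemma \ref{lem:induction}}
\end{align*}
which is the premise of \eqref{r:while}.
\end{proof}

The last step holds for each $\cR$ separately. So rule \eqref{r:while} derives from any specification of the body, however weak, everything that it implies about the loop.

\begin{example}[Determinism]\label{ex:det}
In the relational semantics, let $\mathcal D$ be the set of those $R$ in which each state has exactly one outcome: an ending state, a breaking state, or divergence. This is an antichain of $\LL$, so it tolerates no over or under approximation of the semantics. We derive $\texttt{while (B) }\pS\sat\mathcal D$ from $\pS\sat\mathcal D$ alone, using the postcondition as the invariant: $\cI_R\triangleq\{K\mid\exit_R(K)\in\mathcal D\}$.

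First, $\exit_R\langle\emptyset,\Sigma\rangle=\langle\emptyset,\Sigma,\emptyset\rangle\in\mathcal D$. Next, if $Q=\exit_R(K)$ then
\[
\exit_R(F_R(K))=\langle\bar t\cup t\sq R_b\cup a\sq Q_e,\ t\sq R_\bot\cup a\sq Q_\bot,\ \emptyset\rangle,
\]
which is in $\mathcal D$ when $R$ and $Q$ are. Finally, take a chain of pairs $\langle X_i,Y_i\rangle$ in $\cI_R$. A state that ends at one pair has this single outcome at all greater pairs, hence at the lub. Any other state is in some $X_i\sq t\sq R_\bot$ or in all the $Y_i$, so its single outcome at the lub is divergence.
\end{example}

\begin{example}[The $\forall^*\exists^*$ rule]
Consider the relational semantics, ignoring breaks and divergence. The incomplete rule of \cite[sect.~5]{HHL} and \cite[sect.~20]{CW} assumes a chain closed $\cQ$ and a set $\mathcal J\supseteq\cP$ such that $P\sq(a\cup\bar t)\in\mathcal J$ and $P\sq\bar t\in\cQ$ for all $P\in\mathcal J$. It is the case of \eqref{r:while} and \eqref{r:upper} with the hyperinvariant
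\[
X=\emptyset\ \vee\ (\bar t\sq X=\bar t\ \wedge\ \forall P\in\mathcal J\,.\,P\sq X\sq\bar t\in\cQ).
\]
Indeed $\bar t\sq X=\bar t$ implies $(\init\cup a\sq X)\sq\bar t=(a\cup\bar t)\sq X\sq\bar t$, and no fixpoint has $X=\emptyset$. Rule \eqref{r:while} is complete because it asks for chain closure of the invariant only, and checks the postcondition at fixpoints only.
\end{example}

\parthead{Part II: Completeness for First-Order Assertions}

\section{First-Order Assertions and Proofs}\label{sec:fo}
\subsection{Assertions}
We now use the relational semantics with $\Sigma=\ZZ^n$, where the number $n$ of variables is given with the triple. We fix two structures on $\ZZ$.
\begin{itemize}
\item The structure $\fE$ of the \emph{expressions} has $<$, $0$, $1$, $+$, $-$, and finitely many other total functions, possibly none. They need not be computable. Arithmetic expressions are its terms and tests are its quantifier-free formulas.
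\item The structure $\fA$ of the \emph{assertions} expands $\fE$ by finitely many relations, possibly none.
\end{itemize}
Let $E,A\subseteq\NN$ code the functions and relations of $\fE$ and $\fA$, so that $E\le_T A$. When expressions are computable, $\omega_1^E$ is the Church--Kleene ordinal.

A \emph{formula} is a first-order formula of $\fA$, with equality, that may contain free relation variables. It is \emph{valid} when it holds for all values of its free variables, and $\Ent(\fA)$ is the set of valid formulas. An \emph{assertion} is a formula whose only free variables are three relation variables for the components of an element of $\LL$. It denotes a subset of $\LL$. Assertions may alternate quantifiers over executions at will, so they express noninterference, generalized noninterference, their termination sensitive forms, and their negations. We let $\Val(\fA)$ be the set of valid upper triples between assertions.

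\begin{definition}[Relative completeness]\label{def:relative}
A proof system is \emph{sound and relatively complete for $\fA$} when its proofs are finite objects that an algorithm can check with an oracle for $\Ent(\fA)$, and the upper triples between assertions that it proves are exactly those of $\Val(\fA)$.
\end{definition}
This is the oracle needed by a rule of consequence. It is also needed for the triples about \texttt{skip}, since any finite list of relation variables can be packed into the ending component when $n$ is large enough.

\subsection{Proofs}
Suppose that the specifications in rules \eqref{r:basic}--\eqref{r:upper} are given by assertions, and that $K\in\cI_R$ is given by a formula in $R$ and $K$. Then each side condition is the validity of a formula. Indeed the operations \eqref{eq:seq}--\eqref{eq:exit} are first-order definable, and all quantifiers over relations are universal and outermost.

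Only chain closure needs a comment. Identify $\langle X,Y\rangle$ with the disjoint union of $X$ and $\Sigma\setminus Y$, so that lubs are unions. A chain of subsets of a countable set contains an increasing sequence with the same union. So it suffices to check increasing sequences $K_0,K_1,\ldots$, and such a sequence is described by two relation variables with an extra argument for the index.

Proofs may also introduce auxiliary relations by well-founded recursion. This is arithmetical transfinite recursion \cite[ch.~V]{Simpson}, used in the way program verifiers use ghost functions.

\begin{definition}[First-order proof]\label{def:proof}
A \emph{ghost definition} of a new relation variable $H$ is a sentence
\[
\forall i,\vec z\,.\,H(i,\vec z)\Leftrightarrow\theta(i,\vec z),
\]
together with a formula $j\prec i$ in two integer variables. Both $\theta$ and $\prec$ may use earlier ghosts. The only other relation variable allowed is $H$ in $\theta$, and only in subformulas $j\prec i\wedge H(j,\vec y)$ where $i$ is free. The \emph{obligation} of the definition is, for a new unary $Z$,
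\[
\bigl(\forall i\,.\,(\forall j\,.\,j\prec i\Rightarrow Z(j))\Rightarrow Z(i)\bigr)\Rightarrow\forall i\,.\,Z(i).
\]
A \emph{first-order proof} of a triple between assertions is a finite list of ghost definitions followed by a derivation by rules \eqref{r:basic}--\eqref{r:upper}. Its specifications and hyperinvariants are formulas that may use the ghosts. For each obligation or side condition $\chi$, we require $(\Delta\Rightarrow\chi)\in\Ent(\fA)$, where $\Delta$ is the conjunction of the preceding ghost definitions.
\end{definition}

\begin{lemma}\label{lem:ghost}
A triple with a first-order proof is valid. Any finitely many relations hyperarithmetical in $A$ are defined by formulas using a list of ghosts whose obligations hold.
\end{lemma}
\begin{proof}
An obligation holds for all $Z$ exactly when $\prec$ is well-founded. By well-founded recursion, $\Delta$ then has exactly one solution. So $\Delta\Rightarrow\chi$ is valid exactly when $\chi$ is valid with the ghosts fixed to that solution, and soundness follows from theorem~\ref{th:general}.

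Let $j\prec i$ be $0\le j<i$. The ghost definition
\[
H(i,y,z)\Leftrightarrow(i=0\wedge z=0)\vee(i-1\prec i\wedge H(i-1,y,z-y))
\]
defines $i\ge0\wedge z=iy$. With multiplication, every relation arithmetical in $A$ and the ghosts is definable. In particular any $A$-computable well-ordering $\prec$ is definable. The iteration of the jump along it is the ghost such that, for $i$ in the field of $\prec$, the set $\{z\mid H(i,z)\}$ is the Turing jump of $A\oplus\{\langle j,y\rangle\mid j\prec i\wedge H(j,y)\}$. We conclude by proposition~\ref{prop:hyp}(d).
\end{proof}

For each occurrence $w$ of a loop in a program, we write $a_w$ for the relation $a$ of \eqref{eq:F}, where $R$ is the semantics of the body of $w$.

\begin{lemma}\label{lem:semcomplexity}
Uniformly in $\pS$ and $w$, the relations $\sem{\pS}_e$, $\sem{\pS}_b$, $a_w$, and $a_w^*$ are computably enumerable in $E$, and the sets $\sem{\pS}_\bot$ and $a_w^\omega$ are $\Sigma^1_1(E)$.
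\end{lemma}
\begin{proof}
By structural induction. Primitives and tests are computable in $E$. Union, composition, and reflexive transitive closure effectively preserve enumerability. The existence of an infinite $a_w$-path is a $\Sigma^1_1(E)$ condition. Finally $\sem{\pS}_\bot$ is built from $\emptyset$ and the $a_w^\omega$ by unions and by preimages under enumerable relations.
\end{proof}

\section{Relative Completeness}\label{sec:complete}
\subsection{Approximation of Divergence}
The proof of theorem~\ref{th:general} uses the sets $a_w^\omega$, which formulas may be unable to define. Given a family $\vec Y$ of sets of states indexed by the loops of $\pS$, let $\sem{\pS}^{\vec Y}$ be the semantics obtained by using $Y_w$ in place of $a_w^\omega$ at each loop $w$. Its ending and breaking components are those of $\sem{\pS}$. Its diverging component is built from $\emptyset$ and the $Y_w$ by unions and by preimages under relations enumerable in $E$.

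Given a triple $\up{\cP}{\pS}{\cQ}$ between assertions, call $Z\subseteq\Sigma$ \emph{acceptable} when
\[
\forall P\in\cP\,.\,P\sq\langle\sem{\pS}_e,Z,\sem{\pS}_b\rangle\in\cQ.
\]
This is a $\Pi^1_1(A)$ property of $Z$, and the triple is valid exactly when $\sem{\pS}_\bot$ is acceptable. Following \cite{GHMRX}, a set $V$ is \emph{recurrent} for $w$ when $V\subseteq a_w\sq V$.

\begin{lemma}[Approximation]\label{lem:approx}
For each loop $w$ of $\pS$, let $V_w\le_h A$ be recurrent for $w$. If every $Z$ with $\sem{\pS}^{\vec V}_\bot\subseteq Z\subseteq\sem{\pS}_\bot$ is acceptable, then the triple has a first-order proof.
\end{lemma}
\begin{proof}
We first find definable upper bounds. Regard a family $\vec W$ as one set of pairs $\langle w,\sigma\rangle$, and define
\[
\Phi(\vec W)\ \triangleq\ \forall Z\,.\,\sem{\pS}^{\vec V}_\bot\subseteq Z\subseteq\sem{\pS}^{\vec W}_\bot\Rightarrow Z\text{ is acceptable}.
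\]
Let $\vec W_k$ be a $\Sigma^1_1(A)$ sequence of families. The set $\sem{\pS}^{\vec V}_\bot$ is hyperarithmetical in $A$, and the sets $\sem{\pS}^{\vec W_k}_\bot$ are $\Sigma^1_1(A)$ uniformly in $k$. So the two inclusions form a $\Sigma^1_1(A)$ condition on $k$ and $Z$, and $\{k\mid\Phi(\vec W_k)\}$ is $\Pi^1_1(A)$. By hypothesis $\Phi$ holds of the family of the $a_w^\omega$, which is $\Sigma^1_1(A)$ by lemma~\ref{lem:semcomplexity}. Lemma~\ref{lem:reflection} gives sets $W_w\supseteq a_w^\omega$ such that $W_w\le_h A$ and $\Phi(\vec W)$ holds.

For each substatement $\pS'$ and each loop $w$ of $\pS$, define
\begin{align*}
\cR_{\pS'}&\triangleq\{\langle\sem{\pS'}_e,Z,\sem{\pS'}_b\rangle\mid\sem{\pS'}^{\vec V}_\bot\subseteq Z\subseteq\sem{\pS'}^{\vec W}_\bot\},\\
\cI^w&\triangleq\{\langle X,Y\rangle\mid X\subseteq a_w^*\wedge V_w\subseteq Y\}.
\end{align*}
The finitely many relations named here are hyperarithmetical in $A$. By lemma~\ref{lem:ghost}, these sets are given by formulas with ghosts. We derive $\pS'\sat\cR_{\pS'}$ by structural induction.

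For a basic statement, $\cR_{\pS'}=\{\sem{\pS'}\}$. For a sequence or a conditional, the ending and breaking components of \eqref{eq:seq} and \eqref{eq:if} do not depend on the diverging components of the arguments, and the diverging component is increasing in them. This gives the side conditions of \eqref{r:seq} and \eqref{r:if}.

Let $w$ be a loop with body $\pS'$, and let $R\in\cR_{\pS'}$, so that $t\sq R_e=a_w$. Take $\cI_R=\cI^w$. This set contains $\langle\emptyset,\Sigma\rangle$ and is chain closed. It is closed under $F_R$, because its members satisfy
\[
\init\cup a_w\sq X\subseteq a_w^*\qquad\text{and}\qquad V_w\subseteq a_w\sq V_w\subseteq a_w\sq Y.
\]
If $\langle X,Y\rangle\in\cI^w$ is a fixpoint of $F_R$, then $a_w^*\subseteq X$ and $Y\subseteq a_w^\omega$. Hence $X=a_w^*$ and $V_w\subseteq Y\subseteq W_w$. By \eqref{eq:exit} and the bounds on $R_\bot$, we get $\exit_R\langle X,Y\rangle\in\cR_w$. So \eqref{r:while} applies.

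Finally, the side condition of \eqref{r:upper} for $\cR_\pS$ is $\Phi(\vec W)$.
\end{proof}

\subsection{The Completeness Theorem}
\begin{theorem}[Relative completeness]\label{th:cook}
A valid triple $\up{\cP}{\pS}{\cQ}$ between assertions has a first-order proof in each of the following cases.
\begin{enumerate}
\item[(i)] $\omega_1^E<\omega_1^A$.
\item[(ii)] All random assignments of $\pS$ have finite bounds.
\item[(iii)] Whenever $Q\in\cQ$ and $Z\subseteq Q_\bot$, we have $\langle Q_e,Z,Q_b\rangle\in\cQ$.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we choose recurrent sets for lemma~\ref{lem:approx}.

(i) Take $V_w=a_w^\omega$. By lemma~\ref{lem:semcomplexity} and proposition~\ref{prop:hyp}(b,e), $V_w\le_T\cO^E\le_h A$. The only $Z$ to consider is $\sem{\pS}_\bot$.

(ii) We first show by structural induction that, for each substatement $\pS'$, a state outside $\sem{\pS'}_\bot$ has finitely many images under $\sem{\pS'}_e$ and under $\sem{\pS'}_b$. This holds for basic statements, and it is preserved by \eqref{eq:seq} and \eqref{eq:if}. Consider a loop $w$ whose body has semantics $R$. Let $N_w\triangleq a_w^*\sq t\sq R_\bot$, so that $\sem{w}_\bot=N_w\cup a_w^\omega$, and let $\sigma\notin N_w$. Every state reachable from $\sigma$ by $a_w$ either fails the test or lies outside $R_\bot$. By the induction hypothesis it has finitely many images under $a_w$ and under $t\sq R_b$. So the tree of finite $a_w$-paths from $\sigma$ is finitely branching. If also $\sigma\notin a_w^\omega$, this tree is finite by K\"onig's lemma, and $\sigma$ has finitely many images under $\sem{w}_e$. This ends the induction.

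The relation $a_w$ may still branch infinitely inside $N_w$, so we take $V_w\triangleq a_w^\omega\setminus N_w$. By K\"onig's lemma again,
\[
V_w=\{\sigma\notin N_w\mid\text{for every $k$, an $a_w$-path of length $k$ starts at }\sigma\},
\]
which is arithmetical in $E$. A state of $V_w$ has a successor in $a_w^\omega$. This successor is not in $N_w$, since $a_w\sq N_w\subseteq N_w$. So $V_w$ is recurrent. As $N_w\cup V_w=N_w\cup a_w^\omega$, structural induction gives $\sem{\pS}^{\vec V}=\sem{\pS}$. The only $Z$ to consider is again $\sem{\pS}_\bot$.

(iii) Take $V_w=\emptyset$. If $Z\subseteq\sem{\pS}_\bot$ then $P\sq\langle\sem{\pS}_e,Z,\sem{\pS}_b\rangle$ differs from $P\sq\sem{\pS}$ only by having a smaller diverging component. So $Z$ is acceptable.
\end{proof}

Cases (ii) and (iii) make no assumption on $\fA$, which may be Presburger arithmetic. Case (iii) covers every postcondition in which $Q_\bot$ occurs only negatively. An example is termination conjoined with any first-order hyperproperty of the ending and breaking executions.

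\begin{remark}[Trace semantics]
In the trace semantics of \cite{CW}, $\LL_+$ and $\LL_\infty$ consist of sets of finite and infinite traces, and $X\sq Y=\{\pi\sigma\pi'\mid\pi\sigma\in X\wedge\sigma\pi'\in Y\}$. Let assertions have full arithmetic, indexing of traces, and quantifiers over finite and infinite traces. Then no side hypothesis is needed. A trace $\pi$ is in $a^\omega$ exactly when there are indices $0=i_0\le i_1\le\cdots$ such that every segment $\pi_{i_k}\ldots\pi_{i_{k+1}}$ is in $a$. The same holds for $a^*$, with finitely many indices that end at the last position. A sequence of indices can be coded by a trace, so every $\sem{\pS}$ is definable. Hence the derivation built in theorem~\ref{th:general} consists of formulas. Its hyperinvariants are principal ideals, whose chain closure needs no check.
\end{remark}

\parthead{Part III: The Limit of Relative Completeness}

\section{The Complexity of Entailments and Triples}\label{sec:complexity}
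Let $\Mult(M)$ be the formula
\[
\forall i,y,z\,.\,(M(0,y,z)\Leftrightarrow z=0)\wedge(M(i+1,y,z+y)\Leftrightarrow M(i,y,z)).
\]
Its only solution is the graph of multiplication. Under the hypothesis $\Mult(M)$, any condition arithmetical in $A$ can be written as a formula, and we do so without further mention. The next lemma is standard; see \cite{Halpern} for a sharper form over Presburger arithmetic.

\begin{lemma}\label{lem:ent}
$\Ent(\fA)\equiv_m\cO^A$.
\end{lemma}
\begin{proof}
A formula is valid when, for all values of its relation variables, every satisfaction relation that obeys Tarski's clauses makes it true under all integer assignments. This is a $\Pi^1_1(A)$ condition. Conversely, write $\cO^A=\{m\mid\forall G\,.\,\theta(m,G)\}$ with $\theta$ arithmetical in $A$. Then $m\in\cO^A$ exactly when $\Mult(M)\Rightarrow\theta(m,G)$ is valid.
\end{proof}

So the oracle already decides the termination of programs with unbounded nondeterminism. Triples can be harder because they combine two things. The postcondition observes the whole set of diverging states, and the precondition supplies a universal quantifier over sets.

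\begin{theorem}[Complexity of the upper logic]\label{th:complexity}
$\Val(\fA)\equiv_m\cO^{A\oplus\cO^E}$. The lower bound holds for one fixed precondition, one fixed program $\pU$ with no break and a single random assignment, and postconditions in which $Q_\bot$ occurs once, positively.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Expand $\fA$ by the graph of multiplication and by $\cO^E$. By lemma~\ref{lem:semcomplexity}, we can compute from $\pS$ formulas of this expansion that define the components of $\sem{\pS}$. A triple is valid exactly when the formula $P\in\cP\Rightarrow P\sq\sem{\pS}\in\cQ$ is valid. We conclude by lemma~\ref{lem:ent} for the expansion.

\emph{The program.} By proposition~\ref{prop:hyp}(a), take an $E$-computable sequence of trees $T_m$ such that $m\notin\cO^E$ exactly when $T_m$ has an infinite path. Let $T$ be the tree whose subtree at the node $\langle m\rangle$ is $T_m$, for each $m$. Let $D$ be the set of nodes of $T$ that lie on an infinite path. Then $D$ is $\Sigma^1_1(E)$, and $m\notin\cO^E\Leftrightarrow\langle m\rangle\in D$. Hence $D\equiv_T\cO^E$.

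Identify nodes with their codes in $\NN$, and write $u^\frown k$ for the extension of $u$ by $k$. Every total $E$-computable function is computed by a deterministic program that terminates from every state. So there are such programs \texttt{MEM} and \texttt{APP} with the following effects. \texttt{MEM} leaves \texttt{x} unchanged and sets \texttt{c} to $1$ if $\texttt{x}\in T$, and to $0$ otherwise, in particular when $\texttt{x}<0$. \texttt{APP} replaces \texttt{x} by $\texttt{x}^\frown\texttt{y}$ when both are nonnegative. Define
\[
\pU\ \triangleq\ \texttt{MEM; while (c == 1) \{ y = [0,$\infty$]; APP; MEM \}}.
\]
Then $\sem{\pU}_\bot=\{\sigma\mid\sigma(\texttt{x})\in D\}$, and $\pU$ ends from every state with $\texttt{x}=-1$.

\emph{The precondition.} We may assume $n\ge5$. Write $[u,k,\vec z]$ for the state with $\texttt{x}=u$, $\texttt{y}=k$, three other fixed variables equal to $\vec z$, and all remaining variables equal to $0$. Let $\cP$ be the assertion
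\[
P_\bot=\emptyset\ \wedge\ P_b=\emptyset\ \wedge\ \forall\sigma,\sigma'\,.\,\sigma(\texttt{y})=0\Rightarrow(\langle\sigma,\sigma'\rangle\in P_e\Leftrightarrow\sigma'=\sigma).
\]
For $P\in\cP$ and $Q=P\sq\sem{\pU}$, we have
\begin{equation}\label{eq:readD}
[u,0,\vec0]\in Q_\bot\iff u\in D.
\end{equation}
We read three relations from the domain of $Q_e$, by the first-order definitions
\begin{gather*}
M\triangleq\{\vec z\mid[0,1,\vec z]\in\operatorname{dom}Q_e\},\qquad
Z\triangleq\{u\ge0\mid[u,2,\vec0]\in\operatorname{dom}Q_e\},\\
G\triangleq\{u\ge0\mid[u,3,\vec0]\in\operatorname{dom}Q_e\}.
\end{gather*}
As $P$ ranges over $\cP$, the triple $\langle M,Z,G\rangle$ takes every value in $\wp(\ZZ^3)\times\wp(\NN)\times\wp(\NN)$. Indeed $\cP$ does not constrain the $P_e$-images of a state with $\texttt{y}\neq0$. We put such a state in $\operatorname{dom}Q_e$ by giving it an image with $\texttt{x}=-1$, and we keep it out by giving it no image.

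\emph{The postconditions.} Since $D\equiv_T\cO^E$, there is a $\theta$ arithmetical in $A$ such that
\[
\cO^{A\oplus\cO^E}=\{m\mid\forall G\,.\,\theta(m,G,D)\}.
\]
Let $\cQ_m$ be the assertion
\[
\Bigl(\Mult(M)\ \wedge\ \bigl(\forall u\in Z\,.\,u\in T\wedge\exists k\ge0\,.\,u^\frown k\in Z\bigr)\ \wedge\ \bigl(\forall u\,.\,[u,0,\vec0]\in Q_\bot\Rightarrow u\in Z\bigr)\Bigr)\Rightarrow\theta(m,G,Z).
\]
It is computable from $m$, and its only occurrence of $Q_\bot$ is positive. Assume $\Mult(M)$. The second conjunct implies $Z\subseteq D$, and it holds for $Z=D$. By \eqref{eq:readD}, the third conjunct means $D\subseteq Z$. So the antecedent holds exactly when $M$ is multiplication and $Z=D$. Therefore
\begin{align*}
&\up{\cP}{\pU}{\cQ_m}\\
\Leftrightarrow{}&\forall M,Z,G\,.\,(\Mult(M)\wedge Z=D)\Rightarrow\theta(m,G,Z)&&\hint{$M$, $Z$, $G$ take all values}\\
\Leftrightarrow{}&\forall G\,.\,\theta(m,G,D)&&\hint{substitution}\\
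\Leftrightarrow{}&m\in\cO^{A\oplus\cO^E}&&\hint{choice of $\theta$}
\end{align*}
which is the required reduction.
\end{proof}

\section{Characterization of the Complete Assertion Languages}\label{sec:limit}
\subsection{The Upper Logic}
\begin{theorem}[Limit of relative completeness]\label{th:main}
For all $\fE$ and $\fA$ as in sect.~\ref{sec:fo}, the following are equivalent.
\begin{enumerate}
\item[(1)] Every triple of $\Val(\fA)$ has a first-order proof.
\item[(2)] Some proof system is sound and relatively complete for $\fA$.
\item[(3)] $\Val(\fA)\le_h\Ent(\fA)$.
\item[(4)] $\omega_1^E<\omega_1^A$.
\end{enumerate}
If they hold then $\Val(\fA)\equiv_m\Ent(\fA)$. Otherwise $\Val(\fA)\equiv_m\cO^{\Ent(\fA)}$.
\end{theorem}
\begin{proof}
Theorem~\ref{th:cook}(i) gives $(4)\Rightarrow(1)$. Definition~\ref{def:proof} and lemma~\ref{lem:ghost} give $(1)\Rightarrow(2)$. Under (2), $\Val(\fA)$ is computably enumerable in $\Ent(\fA)$, which gives (3).

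Let $C\triangleq A\oplus\cO^E$, so that $\Val(\fA)\equiv_m\cO^C$ by theorem~\ref{th:complexity}. If (4) holds then $C\equiv_h A$ by proposition~\ref{prop:hyp}(e), and so $\cO^C\equiv_m\cO^A\equiv_m\Ent(\fA)$.

Assume that (4) fails. Then $\omega_1^A=\omega_1^E$ by proposition~\ref{prop:hyp}(c). We apply Spector's criterion twice.
\begin{align*}
&\cO^E\le_h C&&\hint{def.\ $C$}\\
\Rightarrow{}&\omega_1^E<\omega_1^C&&\hint{proposition \ref{prop:hyp}(e), as $E\le_h C$}\\
\Rightarrow{}&\omega_1^A<\omega_1^C&&\hint{$\omega_1^A=\omega_1^E$}\\
\Rightarrow{}&\cO^A\le_h C&&\hint{proposition \ref{prop:hyp}(e), as $A\le_h C$}
\end{align*}
Conversely $C\le_T\cO^A$, because $A$ and $\cO^E$ are $\Pi^1_1(A)$. So $C\equiv_h\Ent(\fA)$ by lemma~\ref{lem:ent}, and $\Val(\fA)\equiv_m\cO^{\Ent(\fA)}$ by proposition~\ref{prop:hyp}(c). By proposition~\ref{prop:hyp}(b), (3) fails.
\end{proof}

\begin{corollary}\label{cor:main}
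\leavevmode
\begin{enumerate}
\item[(a)] If $A\le_h E$ then no proof system is sound and relatively complete for $\fA$. This covers the case $\fA=\fE$, and in particular ordinary arithmetic.
\item[(b)] Adding to any $\fA$ a well-ordering of type $\omega_1^E$ makes first-order proofs complete.
\item[(c)] Adding to any $\fA$ the set $\cO^E$ also makes them complete, and the new oracle is many-one equivalent to $\Val(\fA)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), condition (4) fails by proposition~\ref{prop:hyp}(c). It holds for the expansion in (b) by definition, and for the expansion in (c) by proposition~\ref{prop:hyp}(e). The last claim follows from lemma~\ref{lem:ent} and theorem~\ref{th:complexity}.
\end{proof}

\begin{remark}
Assume that (4) fails. Then cases (ii) and (iii) of theorem~\ref{th:cook} are sharp in the following sense. By theorem~\ref{th:complexity}, one unbounded random assignment together with one positive occurrence of $Q_\bot$ defeats every proof system.

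Moreover $\sem{\pU}_\bot\not\le_h A$, whereas the unique solution of a formula, with or without ghosts, is hyperarithmetical in $A$. So no specification in a first-order proof denotes $\{\sem{\pU}\}$. All valid triples about $\pU$ that fall under case (iii) are nevertheless provable, by proofs that cannot contain an exact description of its semantics.
\end{remark}

\subsection{The Lower Logic}
The side condition of rule \eqref{r:lower} has an existential quantifier over relations, so it is not an entailment. This cannot be avoided.

\begin{theorem}[Lower logic]\label{th:lower}
For every $\fA$, the set of valid lower triples between assertions about \texttt{\upshape x = 0} is $\Pi^1_2(A)$-hard. Hence no proof system for the lower logic is sound and complete relative to $\Ent(\fA)$.
\end{theorem}
\begin{proof}
A $\Pi^1_2(A)$ set has the form $\{m\mid\forall Z\,.\,\exists G\,.\,\theta(m,G,Z)\}$ with $\theta$ arithmetical in $A$. We use the notation for states of theorem~\ref{th:complexity}. Let $\cQ$ say that $Q_e=\Sigma\times\{[0,0,\vec0]\}$ and $Q_b=\emptyset$, leaving $Q_\bot$ free. For $P\in\LL$, let $J\triangleq\{\sigma\mid\langle\sigma,[1,0,\vec0]\rangle\in P_e\}$, and define
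\[
M\triangleq\{\vec z\mid[0,1,\vec z]\in J\},\quad G\triangleq\{u\ge0\mid[u,2,\vec0]\in J\},\quad Z\triangleq\{u\ge0\mid[u,0,\vec0]\in P_\bot\}.
\]
Let $\cP_m$ be $\Mult(M)\wedge\theta(m,G,Z)$.

Fix $Q\in\cQ$. Every solution $P$ of $P\sq\sem{\texttt{x = 0}}=Q$ has $P_\bot=Q_\bot$, so $Q$ determines $Z$, and every $Z$ arises from some $Q$. Every $J\subseteq\Sigma$ arises from a solution, namely $\langle Q_e\cup(J\times\{[1,0,\vec0]\}),Q_\bot,\emptyset\rangle$. So $\low{\cP_m}{\texttt{x = 0}}{\cQ}$ is valid exactly when $\forall Z\,.\,\exists G\,.\,\theta(m,G,Z)$.

A set computably enumerable in $\cO^A$ is $\Delta^1_2(A)$. It is not $\Pi^1_2(A)$-hard, since the analytical hierarchy is strict.
\end{proof}

\section{Related Work}\label{sec:related}
The semantics, the triples, and the theorem that we strengthen are due to Cousot and Wang \cite{CW}. Hyper Hoare Logic \cite{HHL} is complete for semantic assertions about terminating executions. Its relational extension \cite{RHHL} is the closest earlier result. It is relatively complete for syntactic assertions with any quantifier alternation, and it relates several programs, which we do not consider. Its triples constrain sets of final states. We therefore make no claim of priority for that fragment: parts II and III are about assertions that also observe divergence. Total Outcome Logic \cite{TOL} observes divergence, with extensional assertions and bounded nondeterministic choice. The logic of Baldan et al.\ \cite{APPL} handles non-additive abstract domains and subsumes Hyper Hoare Logic.

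The ``if'' direction of lemma~\ref{lem:induction} is classic; for directed joins it is known as Pataraia induction \cite{AMM}. Chandra \cite{Chandra} and Apt and Plotkin \cite{AP} showed that termination under countable nondeterminism is $\Pi^1_1$-complete, and \cite{AP} gives a complete logic of total correctness that needs all recursive ordinals. Our program $\pU$ is the usual tree search behind such bounds. These bounds alone do not exclude a relatively complete hyperlogic, because its oracle is itself $\Pi^1_1$-complete. Refuting relative completeness by comparing valid triples with the oracle goes back to Clarke \cite{Clarke}. The recursion theory of sect.~\ref{sec:elements} is all classic. The contributions are its use in lemma~\ref{lem:approx}, the reduction of theorem~\ref{th:complexity}, and the resulting characterization.

\section{Conclusion and Future Work}\label{sec:conclusion}
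The upper and lower hyperlogics of the algebraic semantics have a finitary sound and complete proof system with no continuity hypothesis. For the upper logic with first-order assertions over the integers, this system is relatively complete whenever any system is. That happens exactly when the primitives of the assertions compute an ordinal that those of the programs do not. In the remaining cases it still proves all valid triples for bounded nondeterminism, and all those whose postcondition is preserved by removing divergences.

We have not described exactly which triples have first-order proofs when $\omega_1^E=\omega_1^A$, since lemma~\ref{lem:approx} gives only a sufficient condition. Theorem~\ref{th:main} also leaves open the case of data structures that do not contain the integers.

\end{document}
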